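# Fission of chiral matter-wave solitons: a collision law at arbitrary gauge strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the outcome of a collision between a heavy and a light bright soliton in a condensate with a density-dependent gauge potential. The result is proved with an error bound and becomes exact for a small population ratio. It holds for every gauge strength, relative phase and nonzero relative velocity. The heavy soliton recoils along an explicit trajectory, while the light one splits into a transmitted pulse and a chirped reflected pulse. We express the number of outgoing solitons, their populations and the radiated fraction through one linear reflection probability. Because reflection changes the self-attraction of a chiral pulse, a single binary collision can create arbitrarily many solitons. At weak coupling we obtain the radiation loss in closed form, and show that fission into three solitons survives at arbitrarily small gauge strength.

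## I. Introduction

In an integrable wave equation, a collision returns the solitons that entered it. Once integrability is broken, their sizes and even their number can change, and few outcomes are known with controlled errors. Martel and Merle proved inelasticity for the quartic Korteweg–de Vries equation [1]. Holmer, Marzuola and Zworski described the splitting of a fast nonlinear Schrödinger (NLS) soliton at a fixed impurity [2].

Closest to the present work is Perelman's analysis of Galilean-invariant NLS equations [3]. There, a small soliton that strikes a large one splits into two waves, which subsequently obey the cubic NLS equation. We adopt this picture of linear scattering off a mobile soliton, followed by slow nonlinear evolution.

Condensates with density-dependent gauge potentials [4] lack Galilean invariance. They support chiral solitons, whose binding depends on their velocity [5], and these have now been observed [6]. The linear stability of such solitons was studied in Ref. [7], which left the continuum modes undetermined. Orbital stability is known in a gauge-equivalent form [8].

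Dingwall, Edmonds, Helm, Malomed and Öhberg [9] found numerically that colliding chiral solitons exchange atoms, radiate and undergo fission. Their variational model requires weak chiral interactions and nearly equal widths, and contains none of these three effects. Jia, Qiu and Muñoz Mateo [10] extended the simulations to unequal populations and interpreted them through linear superposition. We know of no analytical prediction of the products of a chiral collision.

Here we obtain such a prediction when one soliton is much lighter than the other. Section II sets up the model. Section III states the collision law and its consequences, of which the main one is that the number of fragments is unbounded. In a Galilean-invariant model, by contrast, each of the two pulses holds at most one soliton. The law is proved in Sec. IV, by a method that accommodates the derivative in the current nonlinearity and needs no spectral assumptions. Section V concludes.

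## II. The theoretical model

We start from the chiral Gross–Pitaevskii equation of Ref. [9],

$$i\hbar\psi_t=\Big[-\frac{\hbar^2}{2m}\partial_x^2-2a_1j+g_{\rm 1D}|\psi|^2\Big]\psi,\qquad j=\frac{\hbar}{m}\,{\rm Im}(\psi^*\psi_x),\tag{1}$$

with $a_1>0$.

### A. Chiral solitons

Bright solitons exist for velocities above $v_*=g_{\rm 1D}/2a_1$. A soliton with $N_i$ atoms and velocity $v_i$ has width $\ell_i=\hbar^2/[ma_1(v_i-v_*)N_i]$.

We work in the initial rest frame of soliton 1, oriented so that soliton 2 arrives from the left. Lengths are measured in units of $\ell_1$ and times in units of $2m\ell_1^2/\hbar$. With $\psi=\sqrt{N_1/2\ell_1}\,e^{it}u$, Eq. (1) becomes

$$u_t=F(u)\equiv i\,[u_{xx}-u+\mathcal N(u)],\qquad \mathcal N(u)=2\big(|u|^2-\gamma J[u]\big)u,\tag{2}$$

where $J[u]={\rm Im}(u^*u_x)$. The parameters of the collision are

$$\gamma={\rm sgn}(v_1-v_2)\frac{a_1N_1}{\hbar},\qquad p=\frac{m\ell_1|v_1-v_2|}{\hbar},$$

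$$\beta=\gamma p=\frac{v_1-v_2}{v_1-v_*}<1,\qquad \epsilon=\frac{\ell_1}{\ell_2}=(1-\beta)\frac{N_2}{N_1}.$$

Thus $\gamma>0$ when soliton 1 overtakes soliton 2. The two solitons are

$$\phi(x)={\rm sech}\,x,\qquad u_{\rm in}=\epsilon a\,{\rm sech}[\epsilon(x-2pt)]\,e^{i(px-\omega t+\epsilon^2t)}.\tag{3}$$

Here $\omega=1+p^2$ and $a=e^{i\delta}/\sqrt{1-\beta}$, with $\delta$ the relative phase.

### B. Conservation laws

Equation (2) conserves [5]

$$N=\int|u|^2,\qquad P=\int\Big(J[u]-\frac\gamma2|u|^4\Big),\qquad E=\int\big(|u_x|^2-|u|^4\big).\tag{4}$$

It is locally well posed in $H^1$, and higher Sobolev regularity persists [11]. Since $N$ and $E$ bound the $H^1$ norm, smooth data give global smooth solutions.

We write $\|\cdot\|$ for the $H^1$ norm, $\|\cdot\|_q$ for the $L^q$ norm, and $\langle x\rangle=\sqrt{1+x^2}$. The light soliton has $N_{\rm in}=\|u_{\rm in}\|_2^2=2\epsilon/(1-\beta)$.

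### C. Linear waves

Define

$$L_-=1-\partial_x^2-2\phi^2,\qquad L_+=L_--4\phi^2,\qquad D=\phi\,\partial_x\,\phi^{-1}=\partial_x+\tanh x.$$

A small perturbation $h=h_1+ih_2$ of $\phi$ obeys

$$\partial_th_1=L_-h_2,\qquad \partial_th_2=-L_+h_1-2\gamma\phi^2Dh_2.\tag{5}$$

For any complex $c$, the function $h=cf_+e^{-i\omega t}+c^*f_-^*e^{i\omega t}$ with $f_\pm=(f\pm g)/2$ is a solution, provided that

$$\omega f=L_-g,\qquad \omega g=L_+f-2i\gamma\phi^2Dg.$$

We use the factorisations $D^\dagger D=L_-$ and $DD^\dagger=1-\partial_x^2$, familiar from the NLS equation [12]. They reduce this pair to one equation for $w=Dg$:

$$\mathcal Lw\equiv\big[(1-\partial_x^2)^2-\omega^2\big]w+\phi\,(4\partial_x^2+G\partial_x)(\phi w)=0,\qquad G=-2i\gamma\omega.\tag{6}$$

Conversely, each solution $w$ gives $f=D^\dagger w/\omega$ and $g=(L_+f-2i\gamma\phi^2w)/\omega$.

For every $\gamma$ and $p>0$ there is a solution in which $f_-$ decays exponentially and, up to exponentially small terms,

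$$f_+=\begin{cases}e^{ipx}+Re^{-ipx},&x\to-\infty,\\ Te^{ipx},&x\to+\infty.\end{cases}\tag{7}$$

The amplitudes are unique and satisfy $|R|^2+|T|^2=1$. Appendix A proves this, together with the following two properties.

**(R1)** For each fixed $\beta\ne0$, we have $R\neq0$ except at isolated values of $\gamma$. For each remaining $\gamma$, $|R|$ is continuous in $p$ at $p=\beta/\gamma$, and has at worst isolated removable discontinuities at other $p>0$.

**(R2)** For fixed $p$,

$$|R|=\frac{\pi\gamma^2(1+p^2)}{6\sinh\pi p}+O(\gamma^3).\tag{8}$$

For fixed small $\gamma\neq0$, $|R|$ has at worst isolated removable discontinuities in $p$, and tends to 1 as $p\to0$.

## III. The collision law

We introduce

$$M=1+\frac{\gamma^2}{3},\qquad \alpha=\frac{2p|R|^2}{(1-\beta)M},\qquad \kappa_+=1,\qquad\kappa_-=\frac{1+\beta}{1-\beta}.\tag{9}$$

The factor $M$ is the known enhancement of the inertial mass of a chiral soliton [5]. Let $U_\pm(y,\tau)$ solve

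$$i\partial_\tau U_\pm+\partial_y^2U_\pm+2\kappa_\pm|U_\pm|^2U_\pm=0,\tag{10}$$

$$U_+(y,0)=T\,{\rm sech}\,y,\qquad U_-(y,0)=R\,(1+e^{2y})^{i\alpha}\,{\rm sech}\,y.\tag{11}$$

The outgoing pulses and the recoil trajectory are

$$z_\pm=\epsilon a\,U_\pm\big(\epsilon(x\mp2pt),\epsilon^2t\big)\,e^{i(\pm px-\omega t)},\qquad X_0(t)=\frac{\alpha}{2p}\ln\big(1+e^{4p\epsilon t}\big).\tag{12}$$

**Theorem.** *Fix $\gamma$, $p>0$ with $\gamma p<1$, and $\tau_*>0$. Put $L=\epsilon^{-1/20}$ and $t_1=L/\epsilon$. Let $u$ solve Eq. (2) with $u=\phi+u_{\rm in}$ at any time $-t_0\le-t_1$. For all sufficiently small $\epsilon$ there are functions $X(t)$ and $\theta(t)$ such that*

$$\big\|u-e^{i\theta}\phi(x-X)-z_+-z_-\big\|\le C\epsilon^{7/8},\qquad t_1\le t\le\tau_*/\epsilon^2,\tag{13}$$

$$|X-X_0|\le C\epsilon^{3/8}\langle\epsilon t\rangle,\qquad -t_0\le t\le\tau_*/\epsilon^2.\tag{14}$$

*The constant $C$ and the threshold for $\epsilon$ depend only on $\gamma$, $p$ and $\tau_*$.*

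The light soliton has norm of order $\epsilon^{1/2}$, so the relative error in Eq. (13) is $O(\epsilon^{3/8})$. Its dispersion time is $\epsilon^{-2}$, and the theorem covers any fixed number of such times.

### A. Populations and bound states

Equation (10) is integrable, and we count the solitons in each pulse by its Zakharov–Shabat eigenvalues [13]. The spectrum of the profiles (11) is known [14] and is recalled in Appendix B. It is controlled by

$$\nu_+=|T|,\qquad \nu_-^2=\frac{1+\beta}{1-\beta}\,|R|^2-\frac{p^2|R|^4}{(1-\beta)^2M^2}.\tag{15}$$

The number $n_\pm$ of solitons in each pulse is the number of positive integers below $\nu_\pm+\frac12$, with $n_-=0$ if $\nu_-^2\le0$. Their populations are

$$N_{\pm,l}=\frac{2\nu_\pm+1-2l}{\kappa_\pm}\,N_2,\qquad l=1,\dots,n_\pm.\tag{16}$$

The remaining atoms of the light soliton are radiated:

$$\frac{N_{\rm rad}}{N_2}=1-\sum_{n_\pm>0}\frac{n_\pm(2\nu_\pm-n_\pm)}{\kappa_\pm}.\tag{17}$$

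At this order the heavy soliton keeps its population, and none of these quantities depends on $\delta$.

The reflected pulse contributes $[(\nu_--n_-)^2+\alpha^2/4]/\kappa_-$ to Eq. (17) if $n_->0$, and $|R|^2$ otherwise. A finite fraction is therefore radiated whenever $R\ne0$. By (R1), this is so at every $\beta\neq0$, except for isolated couplings.

The reflected solitons share one velocity, so for $n_-\geq2$ they leave as a bound state. They are visible in the envelope itself. Suppose that $\nu_-+\frac12$ is not an integer. Then, in any comoving window of fixed width, $U_-$ differs from an exact $n_-$-soliton solution with the same eigenvalues by $O(\tau^{-1/2})$ as $\tau\to\infty$ [15].

### B. Strong interactions

The two terms of $\nu_-^2$ describe competing effects. An overtaking soliton throws atoms forward, which multiplies their self-attraction by $\kappa_->1$. It also slows down, so that successive parts of the pulse receive different Doppler shifts, and this chirp opposes binding. At strong coupling the large inertial mass suppresses the chirp.

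**Corollary 1.** *Let $\Lambda=\gamma+\gamma^3/3>1$, with $\gamma$ outside a discrete set. For every integer $0\le n\le\Lambda$ there is an open interval of relative velocities on which the reflected pulse contains exactly $n$ solitons.*

To prove this, choose $\gamma$ according to (R1) with $\beta=1$, and then vary $\beta$ in $(0,1)$. In terms of $\sigma=|R|^2/(1-\beta)$, Eq. (15) reads

$$\nu_-^2=(1+\beta)\,\sigma-\beta^2\sigma^2/\Lambda^2.$$

After its isolated discontinuities are removed, $\sigma$ is continuous. Its upper limit as $\beta\to0$ is at most 1. It diverges as $\beta\to1$, because $R$ is nonzero there.

Hence $\sigma=\Lambda^2$ at some $\beta$, where $\nu_-^2=(1+\beta-\beta^2)\Lambda^2>\Lambda^2$. On the other hand, $\nu_-^2\to-\infty$ as $\beta\to1$. So $\nu_-^2$ takes the value $n^2$ in between, and $n_-=n$ on a punctured neighbourhood of that point. ∎

The effect is non-reciprocal. If the light soliton is the faster one, then $\kappa_-<1$ and $n_-\le1$.

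The fission runs of Ref. [9] have $\beta=5/6$, so that $\kappa_-=11$, and a third soliton is reported ahead of the other two. This is where the reflected pulse should be. The comparison is only qualitative, since the populations in those runs are equal.

### C. Weak interactions

For fixed $p$ and small $\gamma$ we have $n_+=1$ and $n_-=0$. Equations (8) and (17) give

$$\frac{N_{\rm rad}}{N_2}=2(1-|T|)=\frac{\pi^2\gamma^4(1+p^2)^2}{36\sinh^2\pi p}+O(\gamma^5).\tag{18}$$

The absence of a term linear in $\gamma$ in Eq. (8) agrees with Kodama's result that such perturbations preserve integrability to first order [16]. Slow collisions, however, remain strongly inelastic.

**Corollary 2.** *For every sufficiently small $\gamma\ne0$ there is an open interval of relative velocities on which $n_+=n_-=1$. Three solitons with distinct velocities then emerge.*

Indeed, by (R2), $|R|^2$ tends to 1 as $p\to0$ and is small at $p=\frac12$. It is therefore as close as we like to $\frac12$ on some interval in between. There $\nu_+^2$ is close to $\frac12$, and $\nu_-^2$ is close to $\frac12-\frac14p^2+O(\gamma)$. Both lie between $\frac14$ and $1$. ∎

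## IV. The asymptotic analysis

We now prove the theorem. The first two subsections give an error estimate and a recoil equation that are valid for any trial wave. The third applies them to the successive stages of the collision.

We write $(f,g)={\rm Re}\int f^*g$, and call a quantity *negligible* if it is $O(\epsilon^k)$ for every $k$.

### A. The energy estimate

Let $S=E+N$ and $Q=e^{i\theta}\phi(x-X)$. The functional $S$ does not contain $\gamma$, so its properties are those known for the cubic NLS equation [17]. We have $S'(Q)=0$, the Hessian $S''(Q)$ annihilates $iQ$ and $Q_x$, and

$$S''(Q)[r,r]\ge C^{-1}\|r\|^2-C\big[(r,Q)^2+(r,iQ)^2+(r,Q_x)^2\big].\tag{19}$$

The orbital stability argument of Ref. [17] uses only these facts and the conservation of $E$ and $N$. It supplies $C^1$ functions $X$ and $\theta$, defined for all times, with

$$\|u-Q\|\le C\epsilon^{1/2},\qquad (u-Q,iQ)=(u-Q,Q_x)=0.\tag{20}$$

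These are the functions in the theorem.

Given a trial wave $z$ with $\|z\|_{H^3}=O(\epsilon^{1/2})$, we write $u=Q+z+r$ and define

$$\mathcal R=z_t-F(Q+z),\qquad \tilde z=|z|+|z_x|+|z_{xx}|,$$

$$\eta=\|e^{-|x-X|/4}\tilde z\|_\infty,\qquad \Upsilon=\eta+\|\tilde z\|_\infty^2+\|\tilde z\,r\|_\infty.$$

Thus $\mathcal R$ is the residual, and $\eta$ is the size of the trial wave at the heavy soliton.

Setting $u=e^{i\theta}(\phi+h)(x-X)$ gives

$$h_t=F(\phi+h)+\dot X(\phi+h)_x-i\dot\theta(\phi+h).\tag{21}$$

Pairing this with $\phi'$ and $i\phi$, and using Eq. (20), we find

$$|\dot X|+|\dot\theta|\le C(\eta+\|r\|)\le C\epsilon^{1/2}.\tag{22}$$

We claim that, for any starting time $t_a$, the quantity $\rho(t)=\sup_{[t_a,t]}\|r\|$ obeys

$$\rho(t)\le C\Big[\|r(t_a)\|+\sup_{[t_a,t]}\eta+\int_{t_a}^t\big(\|\mathcal R\|+\eta^2+\Upsilon\rho\big)\,dt'\Big].\tag{23}$$

To see this, put $v=Q+z$, so that $v_t=F(v)+\mathcal R+Q_t$. Consider

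$$\mathcal E=S(u)-S(v)-S'(v)[r],\qquad \delta N=N(u)-N(v).$$

Conservation of $S$ is the identity $S'(v)[F(v)]=0$, valid for all $v$. Its derivative in the direction $r$ is $S''(v)[F(v),r]=-S'(v)[F'(v)r]$. These two identities give

$$\dot{\mathcal E}=-S'(v)\big[F(v+r)-F(v)-F'(v)r\big]-S''(v)[\mathcal R+Q_t,r].$$

Since $S'(Q)=0$, the function representing $S'(v)$ is bounded pointwise by $C\tilde z$. The expression on which it acts is bounded by $C(|Q|+\tilde z+|r|)\,|r|\,(|r|+|r_x|)$. The first term is therefore $O(\Upsilon\|r\|^2)$, and no derivative is lost.

Since $S''(Q)Q_t=0$, Eq. (22) bounds the second term by $C[\|\mathcal R\|+\eta(\eta+\|r\|)]\,\|r\|$. Likewise, $(Q,Q_t)=0$ gives

$$\Big|\frac{d}{dt}\delta N\Big|=2|(v,\mathcal R+Q_t)|\le C\big[\|\mathcal R\|+\eta(\eta+\|r\|)\big].$$

Finally, we have

$$\mathcal E=\tfrac12S''(Q)[r,r]+O(\epsilon^{1/2}\|r\|^2),\qquad \delta N=2(r,Q)+O(\epsilon^{1/2}\|r\|).$$

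By Eq. (20), $(r,iQ)$ and $(r,Q_x)$ are $O(\eta)$. For a large constant $C_1$, Eq. (19) thus yields

$$C^{-1}\|r\|^2-C\eta^2\le\mathcal E+C_1(\delta N)^2\le C\|r\|^2.$$

Integrating the derivative of the middle expression proves Eq. (23).

### B. The recoil equation

Define the moments

$$I_1=\int x\phi\,h_1,\qquad I_2=\int\big(x\phi'+\tfrac12\phi\big)h_2,\qquad I_3=\int x\phi^3h_1.$$

The weights satisfy

$$L_-(x\phi)=-2\phi',\qquad L_+\big(x\phi'+\tfrac12\phi\big)=2\phi^3-2\phi,\qquad D(x\phi^3)=2\phi^2\big(x\phi'+\tfrac12\phi\big).$$

Moreover, $x\phi'+\frac12\phi$ is orthogonal to $\phi$. Equations (5), (21) and (22) then give, up to errors $O((\eta+\|r\|)^2)$,

$$\dot I_1=-2\int\phi'h_2-\dot X,\qquad \dot I_3=\int x\phi^3L_-h_2-\tfrac13\dot X,$$

$$\dot I_2=2\int(\phi-\phi^3)h_1-\gamma\int x\phi^3L_-h_2.$$

For $I=I_1+\gamma I_2+\gamma^2I_3$ we obtain, to the same accuracy,

$$M\dot X+\dot I=-2\int\phi'h_2+2\gamma\int(\phi-\phi^3)h_1.$$

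The right-hand side is the linear part of $\Pi(\phi+h)-\Pi(\phi)$, where $\Pi=P+\gamma N$. That difference is conserved and equals $(p+\gamma)N_{\rm in}+O(\epsilon^2)$. Its nonlinear part is $\Pi_2(h)+O(\int\phi^2|h|^2+\int|h|^4)$, where $\Pi_2(h)=\int(J[h]+\gamma|h|^2)$. Hence

$$M\dot X+\dot I=(p+\gamma)N_{\rm in}-\Pi_2(z)+O\big(\epsilon^{1/2}(\eta+\|r\|)+\epsilon^2\big),\tag{24}$$

with $|I|\le C(\eta+\|r\|)$.

### C. Collision dynamics

In each stage we assume provisional bounds and derive strictly better ones. By continuity, they then hold throughout the stage.

#### 1. Approach

For $-t_0\le t\le-t_1$ take $z=u_{\rm in}$, and assume $|X|\le1$ and $\|r\|\le\epsilon$. Then $\eta$ and $\|\mathcal R\|$ are $O(e^{-2p\epsilon|t|})$, and $\Upsilon\le C\epsilon^2$. At $t=-t_0$, the quantities $X$, $\theta$ and $\|r\|$ are $O(e^{-2p\epsilon t_0})$.

Equation (23) and Gronwall's inequality give $\rho\le C\epsilon^{-1}e^{-2p\epsilon|t|}$. With Eq. (22), it follows that $r$, $X$, $\dot X$ and $\dot\theta$ are negligible, uniformly in $t_0$.

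#### 2. Overlap

For $|t|\le t_1$ assume $\rho\le\epsilon^{3/4}$ and $|X-X_0|\le1$, so that $|X|\le C\langle\epsilon t\rangle$. The heavy soliton moves by a distance of order one during the overlap, which alters the reflected phase. We therefore build the trial wave from its actual trajectory. Put

$$c(t)=\epsilon a\,{\rm sech}(2p\epsilon t),\qquad b(t)=R\,c(t)\,e^{2ipX(t)},\qquad V(t)=\epsilon+\sup_{[-t_1,t]}\big(|\dot X|+|\dot\theta|\big).$$

In $b$ we freeze $X$ for times before $-t_1$. Then $|\dot b(t')|\le CV(t)|c(t')|$ for $t'\le t$.

*The trial wave.* For constant $c$, $X$ and $\theta$, the linearisation about $Q$ is solved by

$$H=c\,e^{i(pX-\omega t)}f_+(x-X)+c^*e^{i(2\theta-pX+\omega t)}f_-^*(x-X).$$

Choose a smooth, real, even function $\varphi$ supported in $(-p/2,p/2)$, with $\varphi(0)=1$. Define steps $\chi_s$ by

$$\chi_s'(x)=-\frac1{2\pi}\int\varphi(\xi)\,e^{i\xi x+i\Omega(\xi)s}\,d\xi,\qquad \Omega(\xi)=2p\xi-\xi^2,\qquad\chi_s(+\infty)=0.$$

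They tend to 1 at $-\infty$ and satisfy $\partial_s\chi_s=(2p\partial_x+i\partial_x^2)\chi_s$. With $\Sigma=T+(1-T)\chi_0$, write

$$H=c\,\Sigma\,e^{i(px-\omega t)}+b\,\chi_0\,e^{-i(px+\omega t)}+z_{\rm loc}.$$

By Eq. (7), $z_{\rm loc}$ and its derivatives with respect to $X$ and $\theta$ are $O(|c|\langle X\rangle)$ in $H^3$. Our trial wave adds retardation to the two extended terms:

$$z=Ae^{i(px-\omega t)}+Be^{-i(px+\omega t)}+z_{\rm loc},\tag{25}$$

$$A=c\Big(t-\frac{x}{2p}\Big)\Sigma,\qquad B=b(t)\chi_0-\int_0^\infty\dot b(t-s)\,\chi_s\,ds.$$

*Bounds near the soliton.* The function $\chi_s'$ and its derivatives are uniformly bounded. For $s\geq0$ and $x\ge-ps/2$ they are $O((1+|x|+s)^{-3})$, by integration by parts, since $\Omega'\ge p$ on the support of $\varphi$. Hence $|\partial_x^k\chi_s|\le C\langle x\rangle^3\langle s\rangle^{-2}$ for $k\le2$ and all $x$. Splitting the integral in $B$ at $s=|t|/2$ gives

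$$|\partial_x^k(B-b\chi_0)|\le C\epsilon V\langle x\rangle^3\big(e^{-p\epsilon|t|}+\langle t\rangle^{-1}\big).$$

The mean value theorem gives

$$|\partial_x^k(A-c\Sigma)|\le C\epsilon^2\langle x\rangle\langle\epsilon x\rangle^3\langle\epsilon t\rangle^{-3}.$$

Since $\langle\epsilon t\rangle^5\le C\langle t\rangle$ for $|t|\le t_1$, we conclude that

$$\big\|e^{-|x-X|/4}\partial_x^k(z-H)\big\|_\infty\le C\epsilon V\langle\epsilon t\rangle^{-2},\qquad k\le2.\tag{26}$$

As $V\le C\epsilon^{1/2}$, this gives $\eta\le C\epsilon\langle\epsilon t\rangle^{-2}$. Equation (22) then yields $V\le C(\epsilon+\rho)$.

*Global bounds.* We compare $B$ with the transported envelope $B_1$, equal to $b(t+x/2p)$ for $x<0$ and to zero for $x>0$. Let $K(\Omega)=\int_0^\infty\dot b(t-s)e^{i\Omega s}ds$, so that $K(0)=b(t)$. The spatial Fourier transforms are

$$\hat B=\frac{i\varphi(\xi)}{\xi}\big[b(t)-K(\Omega(\xi))\big],\qquad \hat B_1=\frac i\xi\big[b(t)-K(2p\xi)\big].$$

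Plancherel's theorem gives $\|K\|_2\le C\epsilon^{1/2}V$ and $\|K'\|_2\le Ct_1\epsilon^{1/2}V$.

Multiplying $\hat B_1$ by $\varphi$ changes it by $O(\epsilon)$ in $L^2$, because $(\varphi-1)/\xi$ lies in $L^2\cap L^\infty$. What remains of the difference is $i\varphi\,[K(2p\xi)-K(2p\xi-\xi^2)]/\xi$. Its norm on $|\xi|>t_1^{-1/2}$ is at most $Ct_1^{1/2}\|K\|_2$. Writing the bracket as an integral of $K'$ bounds its norm on $|\xi|<t_1^{-1/2}$ by $Ct_1^{-1/2}\|K'\|_2$. Thus

$$\|B-B_1\|_2\le CL^{1/2}V,\qquad \|B_x\|_2\le C\epsilon.\tag{27}$$

In particular $\|B\|_2\le C\epsilon^{1/2}$. Since $B$ is band-limited and $\|B\|_\infty^2\le\|B\|_2\|B_x\|_2$, we obtain $\|z\|_{H^3}\le C\epsilon^{1/2}$ and $\|\tilde z\|_\infty\le C\epsilon^{3/4}$.

*The residual.* The linear part of $\mathcal R$ is $[\partial_t-i(\partial_x^2-1)-i\mathcal N'(Q)]z$. When this operator acts on $H$, only the time derivatives of the parameters survive. They give

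$$\dot c\,\Sigma\,e^{i(px-\omega t)}+\dot b\,\chi_0\,e^{-i(px+\omega t)}+O\big(\epsilon V\langle\epsilon t\rangle^{-2}\big).$$

The free part of the operator, acting on $z-H$, cancels the first two terms exactly. It leaves terms containing derivatives of $\Sigma$, which are $O(\epsilon^2)$, and a term containing $\ddot c$, which is $O(\epsilon^{5/2})$. The term $\mathcal N'(Q)(z-H)$ is controlled by Eq. (26).

The nonlinear part of $\mathcal R$ is $O(\eta^2+\|\tilde z\|_\infty^2\|z\|_{H^2})=O(\epsilon^2)$. All these estimates are in $H^1$. Altogether,

$$\|\mathcal R\|\le C\epsilon\langle\epsilon t\rangle^{-2}\rho+C\epsilon^2,\qquad \Upsilon\le C\epsilon\langle\epsilon t\rangle^{-2}+C\epsilon^{3/2}.$$

At $t=-t_1$, Eqs. (25) and (27) give $\|z-u_{\rm in}\|\le C\epsilon L$. The coefficient of $\rho$ in Eq. (23) has a bounded integral over $|t|\le t_1$. Gronwall's inequality therefore gives

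$$\rho+V\le C\epsilon L,\tag{28}$$

which improves the first provisional bound.

*The recoil.* The norms $\|A_x\|_2$, $\|B_x\|_2$ and $\|z_{\rm loc}\|$ are $O(\epsilon)$. Integrating the oscillating cross term by parts, we find

$$\Pi_2(z)=(\gamma+p)\|A\|_2^2+(\gamma-p)\|B\|_2^2+O(\epsilon^{3/2}).$$

The population that has reached the soliton by time $t$ is

$$N_{\rm arr}=2p\int_{-\infty}^t|c|^2\,dt'=\tfrac12N_{\rm in}\big[1+\tanh(2p\epsilon t)\big].$$

From the definition of $A$, and from Eqs. (27) and (28),

$$\|A\|_2^2=N_{\rm in}-|R|^2N_{\rm arr}+O(\epsilon^2),\qquad \|B\|_2^2=|R|^2N_{\rm arr}+O\big((\epsilon L)^{3/2}\big).$$

Equation (24) becomes

$$M\dot X+\dot I=2p|R|^2N_{\rm arr}+O\big((\epsilon L)^{3/2}\big).$$

The main term equals $M\dot X_0$. Integration gives

$$|X-X_0|\le C\epsilon^{1/2}L^{5/2}=C\epsilon^{3/8},\tag{29}$$

which improves the second provisional bound.

At $t=t_1$ we replace $B$ by $B_1$, and $X$ by $X_0$ in $B_1$. With $y=\epsilon(x+2pt)$, the reflected phase is

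$$e^{2ipX_0(t+x/2p)}=(1+e^{2y})^{i\alpha}.$$

The tails of both pulses near $x=0$ are negligible at this time, and $U_\pm$ have changed by only $O(\epsilon L)$ since $\tau=0$. Equations (27)–(29) thus establish Eq. (13) at $t=t_1$.

#### 3. Separation

For $t_1\le t\le\tau_*/\epsilon^2$ take $z=z_++z_-$, and assume $\|r\|\le\epsilon^{3/4}$. Solutions of the cubic NLS equation with Schwartz data remain bounded in the Schwartz class on bounded time intervals [18]. Also, $|X|\le C\epsilon^{1/2}t$ by Eq. (22). Hence $\eta$ and all overlaps between $Q$, $z_+$ and $z_-$ are negligible.

In $H^1$ we have

$$\mathcal N(z_\pm)=2(1\mp\beta)|z_\pm|^2z_\pm+O(\epsilon^{7/2}).$$

This is the origin of $\kappa_\pm$, and Eq. (10) gives $\|\mathcal R\|\le C\epsilon^{7/2}$.

Since $\|\tilde z\|_\infty\le C\epsilon$, only the last term of $\Upsilon$ needs attention. Let $\Xi$ be a smooth function of $x/t$ that equals 0 for $|x|\le pt/2$ and 1 for $|x|\ge pt$. Its derivatives are $O(\epsilon)$, while $\Xi Q$ and $(1-\Xi)\tilde z$ are negligible. From $r_t=F(v+r)-F(v)-\mathcal R-Q_t$ we get

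$$\big\|[\partial_t-i(\partial_x^2-1)](\Xi r)\big\|_2\le C\epsilon^{7/4}.$$

The Strichartz inequality [18] bounds the $L^4_tL^\infty_x$ norm of a solution of the free Schrödinger equation by its initial $L^2$ norm plus the $L^1_tL^2_x$ norm of the source. On a time interval of length at most $1/\epsilon$, it gives $\|\Xi r\|_{L^4L^\infty}\le C\epsilon^{3/4}$. Hölder's inequality then gives $\int\|\Xi r\|_\infty dt\le C$ on that interval.

There are $O(1/\epsilon)$ such intervals and $\|\tilde z\|_\infty\le C\epsilon$, so $\int\Upsilon\,dt\le C$. Equation (23) now yields $\rho\le C\epsilon^{7/8}$. This improves the provisional bound and proves Eq. (13).

Finally, Eq. (10) conserves $\|U_\pm\|_2$, so that

$$\Pi_2(z)=(p+\gamma)N_{\rm in}-2p|R|^2N_{\rm in}+O(\epsilon^2).$$

Equation (24) gives $M\dot X+\dot I=M\dot X_0+O(\epsilon^{11/8})$, and integration proves Eq. (14). ∎

## V. Conclusion

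For a light chiral soliton colliding with a heavy one, the recoil, the redistribution of atoms, the radiation and the fission products all follow from the reflection probability of Eq. (6). The law needs no smallness of the gauge field. Outside a discrete set of couplings, suitable velocities yield any number of reflected solitons up to $\gamma+\gamma^3/3$, where $\gamma=a_1N_1/\hbar$. Fission into three solitons occurs even at arbitrarily weak coupling.

The result has two limits. The ratio $N_2/N_1$ must be small, by an amount that depends on the other parameters, so the phase-sensitive resonances seen for equal populations [9] are not covered. In addition, the fragments are followed for a fixed, though arbitrary, number of dispersion times. Whether the reflected bound state dissociates on longer time scales remains open.

## Appendix A: The reflection amplitude

### 1. Existence and unitarity

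Put $s=ip$ and $\mu=\sqrt{2+p^2}$. The constant-coefficient part of $\mathcal L$ has symbol

$$\Delta(\lambda)=(1-\lambda^2)^2-\omega^2=(\lambda^2-s^2)(\lambda^2-\mu^2).$$

In the variables $e^{\mp2x}$, the ends $x=\pm\infty$ are regular singular points. We denote by $w^\pm_\lambda=e^{\lambda x}[1+O(e^{-2|x|})]$ the Frobenius solutions there. They depend meromorphically on the parameters, with poles only where $\Delta(\lambda\mp2l)=0$ for an integer $l\ge1$.

For real $\gamma$ and $p$, the operator $\mathcal L$ is formally self-adjoint. The boundary form $[v,w]$ in Green's identity is then constant and nondegenerate on the four-dimensional space of solutions. For functions behaving as $A_we^{ipx}+B_we^{-ipx}$ at one end, its limit there is

$$[v,w]=-4ip\omega\,(A_v^*A_w-B_v^*B_w).\tag{A1}$$

The solutions bounded at one end thus form the orthogonal complement of the solution that decays there. Consequently, the globally bounded solutions form a two-dimensional space modulo the square-integrable ones.

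By Eq. (A1), a bounded solution with no incoming waves has no outgoing waves, and is square-integrable. The two incoming amplitudes can therefore be prescribed freely, and they determine the outgoing ones unitarily. Passing from $w$ to $f_+$ multiplies all amplitudes by factors of equal modulus, and the oscillating parts cancel in $f_-$. This proves Eq. (7) and $|R|^2+|T|^2=1$.

Let $W_\pm$ be the constant Wronskian of $w^-_{\pm s},\,w^-_\mu,\,w^+_s,\,w^+_{-\mu}$. When $W_-\ne0$, Cramer's rule gives

$$|R|=|W_+/W_-|.\tag{A2}$$

If $W_-=0$, there is a nonzero bounded solution with no incoming waves. The two decaying solutions are then proportional, and $W_+=0$ as well.

Hence $W_+\neq0$ at a point implies that $|R|$ is nonzero and continuous there. For that value of $\gamma$, the zeros of $W_-$ in $p$ are isolated. They are removable singularities of Eq. (A2), because $|R|\le1$.

### 2. Proof of (R1)

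At fixed $\beta$ we have $G=2\beta(1-s^2)/s$. Thus $W_+$ extends to a meromorphic function on the connected complex curve $s^2+\mu^2=2$, $s\ne0$. It suffices to show that this function is not identically zero. We do so by finding a pole at $s=n$, $\mu=i\sqrt{n^2-2}$, where $n$ is a large power of 2.

Write $\phi w_s^+=2e^{(s-1)x}\sum_{l\ge0}c_le^{-2lx}$, with $c_0=1$ and $c_{-1}=0$. Multiplying Eq. (6) by $4\cosh x$ gives

$$\Delta_{l+1}(c_{l+1}+c_l)+\Delta_l(c_l+c_{l-1})+4k_l(4k_l+G)\,c_l=0,\tag{A3}$$

where

$$k_l=s-1-2l,\qquad \Delta_l=\Delta(s-2l)=4l(l-s)\big[(s-2l)^2+s^2-2\big].$$

At $s=n$, the only $\Delta_l$ with $l\geq1$ that vanishes is $\Delta_n$, and its zero is simple. Hence $c_n$ has a simple pole, unless the equations $l=0,\dots,n-1$ form a singular system for $c_0,\dots,c_{n-1}$.

The determinant of that system is a polynomial in $4G$ with integer coefficients. Its leading coefficient $\prod_lk_l$ is odd, because $n$ is even. If it vanishes at $4G=8\beta(1-n^2)/n$, then an odd multiple of $8\beta/n$ is an algebraic integer. In that case $\beta$ is algebraic, of some degree $d$, and an odd multiple of ${\rm Norm}(8\beta)/n^d$ is an integer. For fixed $\beta\neq0$ this fails once $n$ is a large enough power of 2.

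So $w_s^+$ has a simple pole, whose residue is a nonzero multiple of $w^+_{-n}$. The other three solutions in $W_+$ are regular at this point.

Suppose that the residue of $W_+$ vanishes. Then some solution $w\ne0$ is a combination of $w^-_n$ and $w^-_\mu$, and also of $w^+_{-n}$ and $w^+_{-\mu}$. It is bounded together with its derivatives. Put

$$Y=\phi\,(4\partial_x^2+G\partial_x)(\phi w),\qquad \mathcal G(x)=\frac1{\mu^2-n^2}\Big(\frac{e^{-n|x|}}{2n}-\frac{e^{-\mu|x|}}{2\mu}\Big).$$

The function $\mathcal G$ is a Green's function of $\Delta(\partial_x)$, so $w+\mathcal G*Y$ is a bounded null function of that operator. It is thus a combination of $e^{\mu x}$ and $e^{-\mu x}$. Its behaviour at $+\infty$ excludes the first term, and its behaviour at $-\infty$ excludes the second.

Therefore $w=-\mathcal G*Y$, and $\|\partial_x^kw\|_\infty\le Cn^{k-3}\|Y\|_1$ for $k\le2$. Since $|G|\le Cn$, the definition of $Y$ now gives $\|Y\|_1\le Cn^{-1}\|Y\|_1$. For large $n$ this forces $w=0$, a contradiction. ∎

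### 3. Proof of (R2)

Direct calculation gives the operator identities

$$L_-D^\dagger=D^\dagger(1-\partial_x^2),\qquad \phi^2L_-+(1-\partial_x^2)\phi^2=-2\phi\,\partial_x^2\,\phi.$$

At $\gamma=0$ they imply $\mathcal LD^\dagger=D^\dagger\Delta(\partial_x)$, a form of the conjugation identity of Ref. [12]. The solutions are then $e^{\lambda x}(\tanh x-\lambda)$ with $\Delta(\lambda)=0$, so $R=0$. Evaluating $W_-$ at $+\infty$ gives a Vandermonde determinant times a nonvanishing factor. It is nonzero for $p>0$ and has a simple zero at $p=0$.

For general $\gamma$, the function $v=e^{-ipx}(\tanh x+ip+G/4)$ satisfies

$$\mathcal Lv=\tfrac14G^2\,\phi\,(\phi e^{-ipx})'.$$

Let $w$ be the scattering solution of Eq. (6) with unit incident amplitude. Green's identity and Eq. (A1) give the exact relation

$$4p\,\big|1-ip-\tfrac14G\big|\,|R|=\gamma^2\omega\,\Big|\int\phi w\,(\phi e^{ipx})'\,dx\Big|.$$

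Since $W_-\neq0$ at $\gamma=0$, we have $\phi w=(\phi e^{ipx})'/(1+ip)+O(\gamma\phi)$. Equation (8) follows from

$$\int\big[(\phi e^{ipx})'\big]^2dx=\int e^{2ipx}(\omega\phi^2-\phi^4)\,dx=\frac{2\pi p\,\omega}{3\sinh\pi p}.$$

The Wronskians are also analytic in $(p,\gamma)$ at $p=0$, where they coincide. Equations (8) and (A2) give $W_+=\gamma^2W_2(p)+O(\gamma^3)$. The simple zero of $W_-$ cancels the pole of $1/\sinh\pi p$, so $W_2(0)\ne0$. For small $\gamma\ne0$ we thus have $W_+=W_-\ne0$ at $p=0$, and $|R|\to1$. The continuity statement follows from Eq. (A2) as before. ∎

## Appendix B: The spectrum of the outgoing pulses

This calculation is known [14] and is included to fix conventions. A pulse with $\kappa_-\le0$ has no bright solitons. Otherwise, up to a constant phase,

$$q=\sqrt{\kappa_\pm}\,U_\pm(y,0)=q_0\,(1+e^{2y})^{i\alpha}\,{\rm sech}\,y,$$

with $\alpha$ replaced by 0 for the transmitted pulse. The Zakharov–Shabat system is

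$$f'=-i\zeta f+qg,\qquad g'=-q^*f+i\zeta g.$$

Setting $f=e^{-i\zeta y}\Phi(Z)$ with $Z=(1+\tanh y)/2$ gives

$$Z(1-Z)\Phi''+\big[k-(1+i\alpha)Z\big]\Phi'+q_0^2\,\Phi=0,\qquad k=\tfrac12-i\zeta.$$

The Jost solution is $\Phi={}_2F_1(\frac{i\alpha}2+\nu,\frac{i\alpha}2-\nu;k;Z)$, where $\nu^2=q_0^2-\alpha^2/4$. This is the parameter of Eq. (15). Gauss's formula gives

$$\Phi(1)=\frac{\Gamma(k)\,\Gamma(k-i\alpha)}{\Gamma(k-\frac{i\alpha}2-\nu)\,\Gamma(k-\frac{i\alpha}2+\nu)}.$$

The eigenvalues are the zeros of $\Phi(1)$ in the upper half-plane,

$$\zeta_l=-\tfrac12\alpha+i\big(\nu+\tfrac12-l\big),\qquad 1\le l<\nu+\tfrac12.$$

They are simple, and a real zero occurs only if $\nu+\frac12$ is an integer. Each eigenvalue accounts for $4\,{\rm Im}\,\zeta_l$ of $\int|q|^2$ [13]. Since $\int|U|^2=2$ corresponds to $N_2$ atoms, Eq. (16) follows.
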